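\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Opt}{\mathit{Opt}}

\begin{document}

\title{Recoverable robust spanning trees: a faster algorithm\\ and approximability under budgeted uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recoverable robust spanning tree problem with interval costs is studied in a graph with $n$ vertices and $m$ edges, with recovery parameter~$k$. For the traditional interval uncertainty, a strongly polynomial algorithm with running time $O((1+\min\{k,n-1-k\})(m+n\log^2 n))$ is constructed. The best previous strongly polynomial bound was of order $(n-1-k)mn$. The two budgeted versions of the problem are then examined. Under the continuous budget the problem is shown to be strongly NP-hard and APX-hard, which answers a question of Hradovich, Kasperski and Zieli\'nski, and a 2-approximation algorithm is given. Under the discrete budget of Bertsimas and Sim the problem is approximable within $2+\epsilon$ for every $\epsilon>0$, and not within any factor less than~2 unless P${}={}$NP. Both approximation algorithms apply to all instances with nonnegative costs.
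\end{abstract}

\section{Introduction}

Consider a connected undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and denote by $\Phi$ the family of its spanning trees. Every edge~$e$ has a \emph{first stage cost}~$C_e$ and a \emph{second stage cost}~$c_e$. We write $w(A)=\sum_{e\in A}w_e$ for a vector~$w$ and a set~$A$ of edges. A \emph{recovery parameter} $k\in\{0,\dots,n-1\}$ determines the trees into which $X\in\Phi$ may be turned in the second stage, namely $\Phi^k_X=\{Y\in\Phi: |Y\setminus X|\le k\}$. Equivalently, $X$ and $Y$ must share at least $L=n-1-k$ edges. The \emph{recoverable spanning tree problem} is
\[
\textsc{Rec ST}:\quad \min_{X\in\Phi}\Big(C(X)+\min_{Y\in\Phi^k_X}c(Y)\Big).
\]
In the \emph{recoverable robust spanning tree problem}, the second stage costs $c^S_e$ depend on a scenario~$S$, which an adversary picks from a set~$\mathcal U$ after seeing~$X$:
\[
\textsc{Rob Rec ST}:\quad \Opt=\min_{X\in\Phi}F(X),\qquad
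F(X)=C(X)+\max_{S\in\mathcal U}\min_{Y\in\Phi^k_X}c^S(Y).
\]
Given nominal costs $c_e$ and maximum deviations $d_e\ge 0$, three scenario sets are in common use:
\begin{align*}
\mathcal U^I&=\{c+\delta:\ 0\le\delta\le d\},\\
\mathcal U^I_1(\Gamma)&=\{c+\delta:\ 0\le\delta\le d,\ |\{e:\delta_e>0\}|\le\Gamma\},\\
\mathcal U^I_2(\Gamma)&=\{c+\delta:\ 0\le\delta\le d,\ \delta(E)\le\Gamma\}.
\end{align*}
The first is the \emph{traditional} interval representation. The second has an integer \emph{discrete budget}~$\Gamma$~\cite{BS03}, and the third has a \emph{continuous budget}~$\Gamma$~\cite{NO13}.

Let us review what is known. Under $\mathcal U^I$ the robust problem is just \textsc{Rec ST} with the second stage costs $c+d$. It was solved in polynomial time for constant~$k$ in~\cite{B11}, and for arbitrary~$k$ in~\cite{HKZ17b}. The main theorem of Hradovich, Kasperski and Zieli\'nski~\cite{HKZ17} is a combinatorial algorithm running in $O(Lm^2n)$ time. Lendl, Peis and Timmermans~\cite{LPT22} extended it to matroids and also reduced the problem to weighted matroid intersection. Iwamasa and Takazawa~\cite{IT22} treated valuated matroids. For spanning trees their algorithm takes $O(L(mn+m\log m))$ time, which is, to our knowledge, the best strongly polynomial bound stated so far. These bounds are largest when $k$ is small, that is, when only a limited recovery is allowed. For integer weights there are also scaling algorithms for graphic matroid intersection~\cite{GX89}, whose running time is $m\sqrt n$ times factors logarithmic in~$n$ and in the largest weight. They are not strongly polynomial.

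Much less is known in the presence of a budget. Under $\mathcal U^I_1(\Gamma)$ the problem is strongly NP-hard (see~\cite{NO13,HKZ17}). Its complexity under $\mathcal U^I_2(\Gamma)$ was posed as an open problem in~\cite{HKZ17}, and again in~\cite{HKZ18,JKZ24}. With a continuous budget, polynomial algorithms exist for the analogous selection problem~\cite{CGKZ18} and representatives selection problem~\cite{JKZ26}. The approximation ratios proved in~\cite{HKZ17} depend on the data. For example, the ratio is $1/\alpha$ if $c_e\ge\alpha(c_e+d_e)$ for all~$e$. Without such assumptions they give the ratio~$m$ for $\mathcal U^I_2(\Gamma)$ and no guarantee for $\mathcal U^I_1(\Gamma)$.

In Section~\ref{sec1} we solve \textsc{Rec ST} in $O((1+\min\{k,L\})(m+n\log^2n))$ time. This is nearly linear when $k$ or $L$ is small. For $k$ close to $n/2$ the problem contains the assignment problem, and our bound is within a logarithmic factor of that of the Hungarian method. Section~\ref{sec2} is devoted to \textsc{Rob Rec ST}. We show that under $\mathcal U^I_2(\Gamma)$ it is strongly NP-hard, has no polynomial time approximation scheme unless P${}={}$NP, and is approximable within~2. We then prove that under $\mathcal U^I_1(\Gamma)$ its approximation threshold is exactly~2.

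\section{The recoverable spanning tree problem}
\label{sec1}

In this section the costs are arbitrary reals. We keep the primal-dual framework of~\cite{HKZ17} and, as in~\cite{IT22}, update the dual variables by shortest path distances. The speed-up has two sources. We add a step in the opposite direction, which allows us to start from $X=Y$, and we search the exchange graph without listing its arcs.

A \emph{pair} $(X,Y)$ of spanning trees splits $E$ into
\[
E_X=X\setminus Y,\qquad E_Y=Y\setminus X,\qquad E_Z=X\cap Y,\qquad E_W=E\setminus(X\cup Y).
\]
A \emph{certificate} for $(X,Y)$ consists of numbers $\theta$ and $\alpha_e\in[0,\theta]$, $e\in E$, such that
\begin{itemize}
\item[(i)] $X$ is a minimum spanning tree for $C^*=C-\alpha$, and $Y$ is one for $c^*=c+\alpha$;
\item[(ii)] $\alpha_e=0$ for $e\in E_X$, and $\alpha_e=\theta$ for $e\in E_Y$.
\end{itemize}
Up to a shift of $c^*$ by a constant, these are the optimality conditions of~\cite[Theorem~2]{HKZ17}.

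\begin{lem}\label{lopt}
A pair with a certificate is optimal if $|E_Y|=k$, or if $|E_Y|\le k$ and $\theta=0$.
\end{lem}
\begin{proof}
Every pair $(X',Y')$ with $|Y'\setminus X'|\le k$ satisfies
\[
C(X')+c(Y')=C^*(X')+c^*(Y')+\alpha(X'\setminus Y')-\alpha(Y'\setminus X')\ge C^*(X)+c^*(Y)-\theta k.
\]
By (ii), equality holds for $(X,Y)$ in both cases.
\end{proof}

For a spanning tree $T$ and an edge $e\notin T$, let $P_T(e)$ be the path in~$T$ between the ends of~$e$. The \emph{exchange graph} $\mathcal D$ has node set~$E$ and two kinds of arcs:
\begin{itemize}
\item an \emph{$X$-arc} $(e,f)$ of length $C^*_e-C^*_f$, whenever $e\notin X$ and $f\in P_X(e)$;
\item a \emph{$Y$-arc} $(f,e)$ of length $c^*_e-c^*_f$, whenever $e\notin Y$ and $f\in P_Y(e)$.
\end{itemize}
Condition (i) holds if and only if all lengths are nonnegative. An arc of length zero is \emph{tight}. Notice that no arc leaves $E_X$ and no arc enters~$E_Y$.

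To \emph{exchange along} a simple path of $\mathcal D$ with at least one arc means to replace $f$ by $e$ in~$X$ for each of its $X$-arcs $(e,f)$, and $f$ by $e$ in~$Y$ for each of its $Y$-arcs $(f,e)$. A node of $E_W$ is entered only by $Y$-arcs and left only by $X$-arcs, and the opposite is true for~$E_Z$. Hence the exchange has the following effect.
\begin{itemize}
\item Each inner node of the path moves from $E_W$ to $E_Z$ or from $E_Z$ to $E_W$.
\item The first node moves from $E_Y$ to $E_Z\cup E_W$, or from $E_Z\cup E_W$ to $E_X$.
\item The last node moves from $E_X$ to $E_Z\cup E_W$, or from $E_Z\cup E_W$ to $E_Y$.
\end{itemize}
The next lemma is a form of Frank's exchange lemma~\cite{F81}.

\begin{lem}\label{lexch}
Assume (i), and let $R$ have the fewest arcs among the paths of tight arcs from $u$ to $v\ne u$. Then the exchange along $R$ yields a pair of spanning trees which satisfies~(i).
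\end{lem}
\begin{proof}
Let $(e_1,f_1),\dots,(e_\ell,f_\ell)$ be the $X$-arcs of $R$ in their order on~$R$. Suppose that $f_j\in P_X(e_i)$ and $j\ne i$. Then $(e_i,f_j)$ is an arc of length $C^*_{f_i}-C^*_{f_j}\ge0$. If it is tight, then $j<i$, since otherwise it would shorten~$R$. So $(C^*_{f_j},j)$ is lexicographically smaller than $(C^*_{f_i},i)$. Perform the replacements in decreasing lexicographic order of these keys. When the turn of $e_i$ comes, the path $P_X(e_i)$ is still intact. Thus every replacement gives a spanning tree, and its $C^*$-cost is unchanged. The same argument applies to~$Y$, with the $Y$-arcs numbered from the end of~$R$.
\end{proof}

Certificates will be modified as follows. Attach a source $s$ to $\mathcal D$ by arcs of nonnegative length, choose $\delta\ge0$, and put
\begin{equation}\label{eDelta}
\Delta_e=\min\{\dist(s,e),\delta\},\qquad e\in E.
\end{equation}
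If $\alpha$ is replaced by $\alpha-\Delta$, possibly plus a constant, then the length of each arc $(u,v)$ of $\mathcal D$ changes by $\Delta_u-\Delta_v$. By the triangle inequality all lengths stay nonnegative, so (i) is preserved. Moreover, the arcs of $\mathcal D$ on a shortest path from $s$ to a node at distance at most~$\delta$ become tight.

\begin{lem}\label{ldown}
Given a pair with a certificate and $E_Y\neq\emptyset$, one can find a pair with a certificate in which $|E_Y|$ is smaller by one.
\end{lem}
\begin{proof}
Join $s$ to the nodes of $E_Y$ by arcs of length zero, and let $\delta$ be the distance from $s$ to~$E_X$. It is finite, because for $e\in E_Y$ the path $P_X(e)$ is not contained in~$Y$. Set $\theta'=\theta+\delta$ and $\alpha'_e=\alpha_e+\delta-\Delta_e\in[0,\theta']$. As $\Delta_e=0$ on $E_Y$ and $\Delta_e=\delta$ on~$E_X$, this is a certificate for $(X,Y)$. There is now a tight path from some $u\in E_Y$ to some $v\in E_X$, and we apply Lemma~\ref{lexch}. The exchange removes $u$ from $E_Y$ and $v$ from $E_X$ and adds nothing to these sets, so (ii) still holds.
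\end{proof}

\begin{lem}\label{lup}
Given a pair with a certificate, one can find either a certificate with $\theta=0$ for the same pair, or a pair with a certificate in which $|E_Y|$ is larger by one.
\end{lem}
\begin{proof}
Add a source $s$, a sink $t$ and, for every $e\in E$, an arc $(s,e)$ of length $\alpha_e$ and an arc $(e,t)$ of length $\theta-\alpha_e$. Let $\delta=\dist(s,t)\le\theta$, and set $\theta'=\theta-\delta$ and $\alpha'_e=\alpha_e-\Delta_e$.

We check that this is a certificate. From $\dist(s,e)\le\alpha_e$ we get $\alpha'_e\ge0$, and also $\alpha'_e=0$ on~$E_X$. From $\delta\le\dist(s,e)+\theta-\alpha_e$ and $\alpha_e\le\theta$ we get $\alpha'_e\le\theta'$. A node $e\in E_Y$ is entered only from~$s$, so $\dist(s,e)=\theta\ge\delta$ and $\alpha'_e=\theta'$.

If $\theta'=0$, we are done. Otherwise take a shortest path $s,u,\dots,v,t$. Then $\alpha'_u=0$, $\alpha'_v=\theta'>0$, and the part from $u$ to~$v$ has become tight. In particular $u\ne v$, $u\notin E_Y$ and $v\notin E_X$. Since an arc of $\mathcal D$ leaves~$u$ and an arc of $\mathcal D$ enters~$v$, both nodes lie in $E_Z\cup E_W$. The exchange of Lemma~\ref{lexch} adds $u$ to $E_X$ and $v$ to~$E_Y$, and changes these sets in no other way. The values of $\alpha'_u$ and $\alpha'_v$ are exactly those required by~(ii).
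\end{proof}

The graph $\mathcal D$ may have $\Theta(mn)$ arcs. We avoid constructing it by means of the standard doubling technique for tree paths.

\begin{lem}\label{limpl}
The steps of Lemmas~\ref{ldown} and~\ref{lup} can be performed in $O(m+n\log^2n)$ time.
\end{lem}
\begin{proof}
Root the tree $X$. A \emph{segment} is a path of $2^j$ edges, $j\ge0$, leading from a vertex towards the root. There are $O(n\log n)$ segments, and each one with $j\ge1$ is the union of two halves. Let $M_\sigma$ be the largest $C^*$-cost of an edge in the segment~$\sigma$. Each path $P_X(e)$ consists of at most two upward paths, so it is the union of at most four, possibly overlapping, segments. They are found in constant time by lowest common ancestor and level ancestor queries, after $O(n\log n)$ preprocessing~\cite{BF00,BF04}. Create a node for each segment, and replace the $X$-arcs by
\begin{itemize}
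\item an arc of length $C^*_e-M_\sigma$ from $e\notin X$ to each of its at most four segments~$\sigma$;
\item an arc of length $M_\sigma-M_{\sigma'}$ from each segment $\sigma$ to each of its halves~$\sigma'$;
\item an arc of length zero from each one-edge segment $\{f\}$ to~$f$.
\end{itemize}
These lengths are nonnegative by~(i). A path from $e$ to $f$ through segment nodes exists if and only if $f\in P_X(e)$, and its length telescopes to $C^*_e-C^*_f$. Replace the $Y$-arcs in the same way, using the segments of~$Y$ and the costs $c^*$, with all the new arcs reversed. The resulting graph has $O(m+n\log n)$ arcs and preserves the distances of~$\mathcal D$.

Including the arcs at $s$ and $t$, a node of $E_W$ has at most five incoming and five outgoing arcs, and no two such nodes are adjacent. Bypass each of them by at most 25 arcs. Only $O(n\log n)$ nodes remain, so Dijkstra's algorithm with Fibonacci heaps~\cite{FT87} takes $O(m+n\log^2n)$ time. The distances to the bypassed nodes are then read off from their incoming arcs.

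It remains to find the path of Lemma~\ref{lexch}. Rebuild the graph, without bypassing, for the new certificate, and keep only its arcs of length zero. Give weight~1 to the arcs leaving nodes of~$E$ and weight~0 to the others. A lightest path from $u$ to~$v$ corresponds to a tight path of $\mathcal D$ with the fewest arcs, and it is found by breadth-first search with 0--1 weights in linear time.
\end{proof}

We can now describe the algorithm. If $L\le k$, start with minimum spanning trees $X$ for~$C$ and $Y$ for~$c$, with $\theta=0$ and $\alpha=0$. If $|E_Y|\le k$, this pair is optimal. Otherwise at most $n-1-k=L$ applications of Lemma~\ref{ldown} bring $|E_Y|$ down to~$k$.

If $k<L$, let $X=Y$ be a minimum spanning tree for $C+c$, and put
\[
\theta=\max_{e\in E}|C_e-c_e|,\qquad \alpha_e=(\theta+C_e-c_e)/2 .
\]
Then $C^*_e=(C_e+c_e-\theta)/2$ and $c^*_e=(C_e+c_e+\theta)/2$, so this is a certificate. Apply Lemma~\ref{lup} until $\theta=0$ or $|E_Y|=k$, which takes at most $k$ steps.

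In both cases the final pair is optimal by Lemma~\ref{lopt}. The initial trees are found in $O(m+n\log n)$ time. Apart from the initial halving, costs are only added, subtracted and compared. The numbers stay bounded, since $\theta$ does not increase in Lemma~\ref{lup}, and $\theta'\le C_e-C_f$ in Lemma~\ref{ldown} for any $X$-arc $(e,f)$ from $E_Y$ to~$E_X$. We have proved the following theorem.

\begin{thm}\label{trec}
\textsc{Rec ST} can be solved by a strongly polynomial algorithm in time
\[
O\big((1+\min\{k,\,n-1-k\})(m+n\log^2n)\big).
\]
\end{thm}

To see what a further improvement would entail, take an assignment problem in a bipartite graph with sides $P$ and $Q$ of size~$q$ and weights $w_a\ge0$, which has a perfect matching. Choose $M>\sum_aw_a$ and $M'=(2q+1)M$. Give each edge $a$ the costs $(C_a,c_a)=(M+w_a,M)$, add a path through $P$ with edge costs $(0,M')$ and a path through $Q$ with edge costs $(M',0)$, and let $L=q$. In a feasible pair of cost below~$M'$, both trees contain the same $q$ original edges and no other original edge. Since $X$ avoids the path through~$Q$ and $Y$ avoids the path through~$P$, these edges form a perfect matching. Conversely, a perfect matching of weight~$w$ gives a pair of cost $2qM+w<M'$. So \textsc{Rec ST} with $k=n/2-1$ is at least as hard as the assignment problem, for which the Hungarian method takes $O(n(m+n\log n))$ time~\cite{FT87}. Theorem~\ref{trec} matches this bound when $m\ge n\log^2n$.

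\section{The recoverable robust spanning tree problem}
\label{sec2}

Under $\mathcal U^I$ the scenario $c+d$ is the worst one for every tree, so Theorem~\ref{trec} applies directly.

\begin{thm}
Under $\mathcal U^I$, \textsc{Rob Rec ST} can be solved in $O((1+\min\{k,L\})(m+n\log^2n))$ time.
\end{thm}

From now on the data are nonnegative rational numbers. Both of our approximation algorithms separate the cost of keeping $L$ edges of~$X$ from the cost of completing them to a tree. Define
\[
h(X)=\max_{S\in\mathcal U}\ \min_{Z\subseteq X,\,|Z|=L}c^S(Z),\qquad H(X)=C(X)+h(X).
\]

\begin{lem}\label{ldec}
For each of the scenario sets and each $X\in\Phi$, we have $H(X)\le F(X)\le H(X)+\Opt$.
\end{lem}
\begin{proof}
Every $Y\in\Phi^k_X$ contains $L$ edges of~$X$, which gives the first inequality. For the second, fix $S\in\mathcal U$ and let $T$ be a minimum spanning tree under~$S$. Then $c^S(T)\le\Opt$, because even the optimal first stage tree must be turned into some spanning tree under~$S$. Take the $L$ edges of~$X$ that are cheapest under~$S$, and extend them to a spanning tree by edges of~$T$. This tree belongs to $\Phi^k_X$ and costs at most $h(X)+\Opt$.
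\end{proof}

It thus suffices to minimize $H$. We begin with the continuous budget. For a fixed~$X$, the value $h(X)$ is that of an adversarial selection problem, and the three-valued structure used below is of the kind found in~\cite{CGKZ18}. We write $a^+=\max\{a,0\}$.

\begin{lem}\label{lcont}
Under $\mathcal U^I_2(\Gamma)$, a tree minimizing $H$ can be found in strongly polynomial time.
\end{lem}
\begin{proof}
The choice of $Z$ can be relaxed to the choice of $z\in[0,1]^X$ with $z(X)=L$. Exchanging the maximum and the minimum by the minimax theorem, and dualizing the maximum, we get
\begin{equation}\label{eh2}
h(X)=\min\Big\{\Gamma\pi+\sum_{e\in X}\big(c_ez_e+d_e(z_e-\pi)^+\big):\ \pi\in[0,1],\ z\in[0,1]^X,\ z(X)=L\Big\}.
\end{equation}
Take an optimal solution, and for each $e$ impose one of the inequalities $z_e\le\pi$, $z_e\ge\pi$ that it satisfies. On the resulting polytope the objective is linear, so some vertex $(z,\pi)$ is optimal.

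Call $z_e$ \emph{free} if $z_e\notin\{0,\pi,1\}$. Two free coordinates could be perturbed in opposite directions, so there is at most one. If $\pi\in\{0,1\}$, there is none, because $L$ is an integer. If $0<\pi<1$, there is none either: we could move $\pi$, with all the coordinates equal to it, slightly up or down and compensate in the free coordinate. Moreover, in this case some coordinate equals~$\pi$, as otherwise $\pi$ alone could be moved. Hence $z$ consists of $i$ ones, $j$ values~$\pi$ and $n-1-i-j$ zeros, where
\[
i+j\pi=L,\qquad \pi\in[0,1],\qquad\text{and } \pi\in\{0,1\}\text{ if }j=0.
\]
There are $O(n^2)$ such triples $(i,j,\pi)$. For each of them, replace every edge~$e$ by three parallel copies of types $1$, $\pi$ and $0$, with the weights
\[
C_e+c_e+(1-\pi)d_e,\qquad C_e+\pi c_e,\qquad C_e .
\]
Find a minimum weight spanning tree with $i$, $j$ and $n-1-i-j$ copies of the respective types. This is a weighted intersection of a graphic and a partition matroid, which is solvable in strongly polynomial time~\cite{F81}. By~(\ref{eh2}), the weight of such a tree plus $\Gamma\pi$ is at least the value of $H$ on the underlying tree. For a minimizer of~$H$, equality holds for some triple and some choice of copies. So the best of the trees found minimizes~$H$.
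\end{proof}

The minimum of $H$ is at most $\Opt$, so Lemmas~\ref{ldec} and~\ref{lcont} yield the following result.

\begin{thm}\label{tapp2}
Under $\mathcal U^I_2(\Gamma)$, \textsc{Rob Rec ST} is approximable within~2 in strongly polynomial time.
\end{thm}

We next show that some constant loss is unavoidable. We use the following known fact~\cite{AK00,CC06}. There is a constant $\gamma>0$ such that, given a cubic graph with $N$ vertices and an integer~$p\le N$, it is NP-hard to distinguish whether its independence number is at least~$p$ or at most $p-\gamma N$.

\begin{thm}\label{thard2}
Under $\mathcal U^I_2(\Gamma)$, \textsc{Rob Rec ST} is strongly NP-hard. It is NP-hard to approximate within some constant greater than~1, even if $C_e,c_e\in\{0,1,3\}$ and $d_e\in\{0,1\}$ for all~$e$.
\end{thm}
\begin{proof}
Let $G'=(W,A)$ be the cubic graph and let $q=\lceil\gamma N\rceil$. We may assume that $q\le p$. Build $G$ by adding two vertices $r$ and $r'$, with the following edges and costs, where $v$ ranges over~$W$:
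\[
\begin{array}{c|cccc}
e& rr'& rv& r'v& a\in A\\ \hline
(C_e,c_e,d_e)&(0,0,0)&(1,1,0)&(0,3,0)&(3,0,1)
\end{array}
\]
Set $k=p$ and $\Gamma=3p-q$. A spanning tree has $N+1$ edges, and $L=N+1-p$.

Suppose that $G'$ has an independent set $T$ of size~$p$. Let $X$ consist of $rr'$, the edges $rv$ for $v\notin T$, and the edges $r'v$ for $v\in T$. Under any scenario, replace each $r'v$ by the cheapest of the three edges of~$A$ at~$v$. The other end of this edge is outside~$T$, so we get a tree in~$\Phi^k_X$. The $p$ triples of edges are disjoint, so the new edges cost at most $\Gamma/3$ in total. Hence
\begin{equation}\label{eyes}
\Opt\le2(N-p)+\Gamma/3=2N-p-q/3 .
\end{equation}

Now let $X$ be any spanning tree. Put $B=\{v\in W:rv\in X\}$ and $a=|X\cap A|$, so that $C(X)=|B|+3a$. Choose $U\subseteq W$ of size $N-p$ with $U\subseteq B$ or $B\subseteq U$, and let $T=W\setminus U$. We claim that
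\begin{equation}\label{eno}
\text{if at least $q$ edges of $A$ have both ends in $T$, then } F(X)\ge2N-p.
\end{equation}
In this case at most $3p-q=\Gamma$ edges of~$A$ meet~$T$, so there is a scenario~$S$ which raises all of them to~1. Consider $Y\in\Phi^k_X$. Let $b$ be the number of its edges $r'v$, let $Y_0$ be the set of its edges with both ends in~$U$, and let $Y_1$ be the set of edges $rv$ in $X\cap Y$. From $L\le|X\cap Y|\le1+|Y_1|+a+b$ we obtain
\[
|B|\ge|Y_1|\ge N-p-a-b .
\]
Therefore $|B\cup U|=\max\{|B|,N-p\}\le|B|+a+b$. As $Y_0\cup Y_1$ is a forest on $B\cup U\cup\{r\}$,
\[
|Y_0|\le|B\cup U|-|Y_1|\le|B|+2a+2b-(N-p).
\]
Every edge of $Y$ outside $Y_0\cup\{rr'\}$ costs at least~1 under~$S$, and $b$ of them cost~3. Thus
\[
C(X)+c^S(Y)\ge|B|+3a+N-|Y_0|+2b\ge2N-p,
\]
which proves~(\ref{eno}).

If the independence number is at most $p-q$, then every set of $p$ vertices contains at least $q$ edges, since deleting one end of each of its edges leaves an independent set. So $\Opt\ge2N-p$. If the independence number is at least~$p$, then by~(\ref{eyes}) a $(1+\gamma/6)$-approximate tree has $F(X)<2N-p$, and by~(\ref{eno}) its set $T$ contains fewer than $q$ edges. Counting the edges in~$T$ therefore distinguishes the two cases. All numbers in the instance are $O(N)$.
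\end{proof}

We turn to the discrete budget, for which we will minimize $H$ up to a factor of $1+\epsilon$. We need a rounding lemma. It combines iterative relaxation~\cite{LRS11} with the bound of~\cite{GRSZ14} on the number of fractional coordinates in a face of a matroid polytope.

\begin{lem}\label{lround}
Let $E_1,\dots,E_K$ be a partition of $E$, and let $w^0,\dots,w^J\in\mathbb Q^E$ satisfy $|w^j_e-w^j_f|\le\sigma_j$ whenever $e$ and $f$ are in the same class. Given numbers $n_i$ and $b_j$, suppose that some $X^*\in\Phi$ satisfies $|X^*\cap E_i|=n_i$ and $w^j(X^*)\le b_j$ for all $i$ and~$j$. Then one can find in polynomial time $X\in\Phi$ with
\[
C(X)\le C(X^*)\qquad\text{and}\qquad w^j(X)\le b_j+2(K+j+1)\sigma_j\quad\text{for } j=0,\dots,J.
\]
\end{lem}
\begin{proof}
Consider the linear program which minimizes $\sum_eC_ex_e$ over the spanning tree polytope, subject to $x(E_i)=n_i$ for all~$i$ and $\sum_ew^j_ex_e\le b_j$ for all~$j$. For $j=J,J-1,\dots,0$, compute an optimal vertex~$x^j$, permanently fix its coordinates equal to 0 or~1, and delete the $j$th inequality. What remains at the end is a face of the common base polytope of a graphic and a partition matroid. This polytope is integral~\cite{S03}, so an optimal vertex is a tree~$X$. The optimal value never increases, and hence $C(X)\le C(X^*)$.

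When $x^j$ is computed, there are $K+j+1$ side constraints. So the smallest face of the spanning tree polytope containing $x^j$ has dimension at most $K+j+1$. By uncrossing, the affine hull of this face is defined by equations $x_e=0$ and by the tight rank constraints of a chain of sets ending with~$E$. The chain divides the support of $x^j$ into blocks with integer sums, and a block of size~$\ell$ contributes $\ell-1$ to the dimension. A block containing a fractional coordinate contains at least two. Thus $x^j$ has at most $2(K+j+1)$ fractional coordinates.

The incidence vector $\chi$ of $X$ differs from $x^j$ only in these coordinates, and it has the same sum over every class. Consequently,
\[
w^j(X)-\sum_{e\in E}w^j_ex^j_e=\sum_{i=1}^K\sum_{e\in E_i}\big(w^j_e-\min_{f\in E_i}w^j_f\big)(\chi_e-x^j_e)\le2(K+j+1)\sigma_j .\qedhere
\]
\end{proof}

Assume that $L\ge1$, since otherwise $h=0$ and a minimum spanning tree for~$C$ minimizes~$H$. Under $\mathcal U^I_1(\Gamma)$ it is enough to consider the scenarios $c^I$ which raise the edges of a set~$I$, $|I|\le\Gamma$, to $c_e+d_e$. For $\lambda\ge0$ let
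\[
\phi(X,I,\lambda)=\sum_{e\in X}\min\{c^I_e,\lambda\}-k\lambda,\qquad \phi(X,\lambda)=\max_{|I|\le\Gamma}\phi(X,I,\lambda).
\]
The function $\phi(X,I,\cdot)$ is concave and vanishes at~0. It is bounded above by the sum of the $L$ smallest costs $c^I_e$ in~$X$, with equality when $\lambda$ is the $L$th smallest of them. So $h(X)=\max_\lambda\phi(X,\lambda)$. For a given~$\lambda$, the best set~$I$ consists of the edges of $X$ with the largest values
\[
a_e(\lambda)=\min\{d_e,(\lambda-c_e)^+\}.
\]
Only the thresholds $\lambda\in\{c_e,c_e+d_e: e\in X\}$ matter, so $h(X)$ can be computed in polynomial time (compare~\cite{CGKZ18}). Dualizing the choice of~$I$, as in~\cite{BS03}, gives
\begin{equation}\label{ephi}
\phi(X,\lambda)=\min_{\mu\ge0}\Big\{\sum_{e\in X}w_e(\lambda,\mu)+\Gamma\mu-k\lambda\Big\},
\end{equation}
where
\[
w_e(\lambda,\mu)=\max\big\{\min\{c_e,\lambda\},\ \min\{c_e+d_e,\lambda\}-\mu\big\}\in[0,\lambda].
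\]
The minimum is attained when $\mu$ is the $(\Gamma+1)$st largest of the values $a_e(\lambda)$, $e\in X$, or at $\mu=0$ if $\Gamma\ge n-1$.

The plan is to guess this $\mu$ for logarithmically many thresholds, which makes the conditions on $X$ linear. Enumerating monotone sequences on a geometric grid is a device familiar from ordered optimization (see, e.g.,~\cite{CS19}). Here two such sequences will be needed.

\begin{lem}\label{ldisc}
Fix a rational $\epsilon\in(0,1/10]$. Under $\mathcal U^I_1(\Gamma)$, given $\tau>0$, one can compute in polynomial time a list of trees with the following property. For every $X^*\in\Phi$ with $h(X^*)\le\tau$, the list contains a tree $X$ with $C(X)\le C(X^*)$ and $h(X)\le(1+6\epsilon)\tau$.
\end{lem}
\begin{proof}
Scale the costs so that $\tau=1$. Put $\lambda_j=2(1-\epsilon)^j$ for $j\ge0$, let $J$ be the first index with $\lambda_J\le\epsilon/n$, and let $\Lambda=\{0,\lambda_0,\dots,\lambda_J\}$. Note that $J=O(\epsilon^{-1}\log(n/\epsilon))$. Round each $c_e$ and $d_e$ down to an element of~$\Lambda$. A bar will mark quantities computed from the rounded costs. Clearly $\bar\phi(X^*,\lambda)\le1$ for all~$\lambda$.

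We first show that $h(X)\le1+6\epsilon$ whenever
\begin{equation}\label{egoal}
\bar\phi(X,\lambda_j)\le1+\epsilon\qquad\text{for }j=0,\dots,J.
\end{equation}
Fix $I$ with $|I|\le\Gamma$. Let $Z$ consist of the $L$ edges of~$X$ that are cheapest for $\bar c^I$, and let $\lambda$ be the largest of their rounded costs. If $\lambda\ge2$, then at least $k+1$ edges of~$X$ have rounded cost at least~2, so $\bar\phi(X,I,\lambda_0)\ge2$, contrary to~(\ref{egoal}). Hence $\lambda<2$, and no number contributing to $c^I(Z)$ was cut down to~2. It follows that
\[
c^I(Z)\le\bar c^I(Z)/(1-\epsilon)+2n\lambda_J .
\]
If $\lambda<\lambda_J$, then $\bar c^I(Z)\le\epsilon$. Otherwise some $\lambda_j$, $j\le J$, lies in $[(1-\epsilon)\lambda,\lambda]$, and by concavity
\[
(1-\epsilon)\,\bar c^I(Z)=(1-\epsilon)\,\bar\phi(X,I,\lambda)\le\bar\phi(X,I,\lambda_j)\le1+\epsilon .
\]
In both cases $c^I(Z)\le(1+\epsilon)/(1-\epsilon)^2+2\epsilon\le1+6\epsilon$, as claimed.

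We now enumerate the dual variables. Let $\mu_j$ be the minimizer of~(\ref{ephi}) described above, for the tree $X^*$, the threshold $\lambda_j$ and the rounded costs. Since $\bar a_e(\lambda)\in\{0,\bar d_e,\lambda-\bar c_e\}$, for each $j$ we have $\mu_j\in\Lambda$ or $\lambda_j-\mu_j\in\Lambda$. Both $\bar a_e(\lambda)$ and $\lambda-\bar a_e(\lambda)$ are nondecreasing in~$\lambda$, and order statistics inherit this property. So both $\mu_j$ and $\lambda_j-\mu_j$ are nonincreasing in~$j$. The vector $(\mu_0,\dots,\mu_J)$ is therefore determined by a subset of the indices and by two monotone sequences over~$\Lambda$, each of length at most $J+1$. This leaves $2^{O(J)}$ nonnegative candidates, a number polynomial in~$n$. For the correct one, the tree $X^*$ satisfies
\[
w^j(X^*)\le b_j,\qquad\text{where } w^j_e=\bar w_e(\lambda_j,\mu_j)\text{ and } b_j=1+k\lambda_j-\Gamma\mu_j .
\]

Next we define the classes. Choose $j_0$, depending only on~$\epsilon$, so that $4(j+2)^2\lambda_j\le\epsilon$ for all $j\ge j_0$. Put two edges in the same class if they have the same pair
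\[
\big(\max\{\bar c_e,\lambda_{j_0}\},\ \max\{\bar d_e,\lambda_{j_0}\}\big).
\]
There are $K\le(j_0+1)^2$ classes, so the numbers $n_i=|X^*\cap E_i|$ can be enumerated in $n^K$ ways. The value $w^j_e$ lies in $[0,\lambda_j]$ and is a 1-Lipschitz function of each of $\bar c_e$ and~$\bar d_e$. Within a class it thus varies by at most $\min\{\lambda_j,2\lambda_{j_0}\}\le2\lambda_\ell$, where $\ell=\max\{j,j_0\}$.

Run the procedure of Lemma~\ref{lround} for every guess whose linear program is feasible, and list the resulting trees. For the correct guess we get $X$ with $C(X)\le C(X^*)$ and
\[
w^j(X)-b_j\le4(K+j+1)\lambda_\ell\le4(\ell+2)^2\lambda_\ell\le\epsilon\qquad\text{for all } j\le J.
\]
By~(\ref{ephi}), this tree satisfies~(\ref{egoal}).
\end{proof}

\begin{thm}\label{tapp1}
Under $\mathcal U^I_1(\Gamma)$, \textsc{Rob Rec ST} is approximable within $2+\epsilon$ for every fixed $\epsilon>0$.
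\end{thm}
\begin{proof}
We may assume that $\epsilon$ is rational and at most $1/10$. Let $X^*$ be an optimal tree, and let $\mathcal B$ be the set of positive numbers among all $c_e$ and $c_e+d_e$. If $\mathcal B$ is empty, then $h=0$ and $H$ is minimized as for $L=0$.

If $h(X^*)>0$, then $b\le h(X^*)\le nb$ for some $b\in\mathcal B$. So one of polynomially many values $\tau=b(1+\epsilon)^i$ satisfies $h(X^*)\le\tau\le(1+\epsilon)h(X^*)$. If $h(X^*)=0$, take $\tau=\frac12\min\mathcal B$. Then $h(X)\le(1+6\epsilon)\tau<\min\mathcal B$ forces $h(X)=0$.

Apply Lemma~\ref{ldisc} for all these values of~$\tau$, and return the listed tree $X$ with the smallest $H(X)$. Then
\[
H(X)\le(1+6\epsilon)(1+\epsilon)H(X^*)\le(1+8\epsilon)\Opt .
\]
Lemma~\ref{ldec} gives $F(X)\le(2+8\epsilon)\Opt$, and it remains to rescale~$\epsilon$.
\end{proof}

The constant 2 in Theorem~\ref{tapp1} cannot be lowered.

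\begin{thm}\label{thard1}
Under $\mathcal U^I_1(\Gamma)$, it is NP-hard to approximate \textsc{Rob Rec ST} within any factor less than~2, even if $\Gamma=3$, $L=1$ and $C_e,c_e,d_e\in\{0,1,2\}$ for all~$e$.
\end{thm}
\begin{proof}
We reduce from the NP-complete problem of deciding whether a connected graph $G'=(W,A)$, $|W|\ge5$, has a Hamiltonian path between two given vertices $s$ and~$t$~\cite{GJ79}. Build $G$ by adding two vertices $r$ and $r'$, with the following edges and costs, where $v$ ranges over $W\setminus\{s,t\}$:
\[
\begin{array}{c|cccc}
e& a\in A& rv,\ r'v& rs,\ r't,\ rr'& rt,\ r's\\ \hline
(C_e,c_e,d_e)&(0,1,1)&(2,0,2)&(2,0,0)&(0,2,0)
\end{array}
\]
Set $\Gamma=3$ and $k=n-2$, so that the two trees must share one edge.

Suppose that the path exists, and let $X$ consist of this path, $rt$ and~$r's$. Then $C(X)=0$. In any scenario, at most one vertex $v$ has both $rv$ and $r'v$ raised. If there is such a vertex, then one of its two path edges is not raised, and the edges of cost zero connect all the other vertices of~$G$. If there is none, then the edges of cost zero connect~$G$, and one of the at least four path edges is not raised. In both cases a path edge of cost~1 extends to a spanning tree by edges of cost zero. Hence $\Opt\le1$.

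Conversely, let $F(X)<2$. Then $C(X)=0$, so $X$ consists of $rt$, $r's$ and a spanning tree~$T$ of~$G'$. Suppose that $T$ has a leaf $v\notin\{s,t\}$, with incident edge~$f$. Raise $rv$, $r'v$ and~$f$ to cost~2. A tree $Y\in\Phi^k_X$ contains an edge of~$X$ and an edge at~$v$, and each such edge costs at least~1. Either these are two different edges, or both are~$f$. So $Y$ costs at least~2, a contradiction. Therefore $T$ is a Hamiltonian path from $s$ to~$t$. An algorithm with ratio less than~2 would thus find such a path whenever one exists.
\end{proof}

\section{Conclusions}

We have reduced the running time of the recoverable spanning tree problem, and of its robust version under the traditional interval uncertainty, to $O((1+\min\{k,L\})(m+n\log^2n))$. We have also shown that the continuous budget makes the problem strongly NP-hard, and that under both budgets it can be approximated within a constant for all nonnegative costs. For the discrete budget the approximation threshold is~2. The proofs of Theorems~\ref{tapp2} and~\ref{tapp1} use only matroid properties of spanning trees, so the same ratios hold for the recoverable robust matroid basis problem.

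Some questions remain open. For the continuous budget we have only shown that the threshold is greater than~1 and at most~2. For the discrete budget we do not know whether the ratio~2 itself can be attained. Finally, our exact algorithm is not nearly linear for intermediate values of~$k$. A strongly polynomial algorithm that is nearly linear for all~$k$ would give one for the assignment problem as well.

\end{document}
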